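\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}

\keywords{isolated singularities, Milnor number, automorphism groups}
\subjclass[2020]{32S25, 14B05, 14J50}
\title{Symmetries of isolated hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how quickly the order of a finite symmetry group of an isolated complex hypersurface singularity can grow with the Milnor number $\mu$, for any number of variables $n$ and any multiplicity $m\geq 3$. For groups preserving the defining function, the optimal bound is of order $\mu^{(m-1)/(m-2)}$ when $m\leq n$ and of order $\mu$ when $m>n$. For automorphisms of a hypersurface germ that is not quasihomogeneous, it is of order $\mu^2$ when $m\geq 4$, of order $\mu^3$ when $m=3\leq n$, and of order $\mu$ for triple points of plane curves.
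\end{abstract}
\maketitle

\section{Introduction}

Hurwitz's theorem bounds the number of automorphisms of a curve of genus at least two by a linear function of its genus. The corresponding problem in singularity theory is to bound the symmetries of an isolated critical point in terms of its Milnor number. For homogeneous and weighted homogeneous polynomials, the bounds of Howard--Sommese \cite{HS} and Esser \cite{Esser} on automorphism groups of projective hypersurfaces give a linear answer. Chulkov \cite{Chulkov} found a linear bound for arbitrary germs when the group has prime order. To our knowledge, the order of growth for arbitrary germs and arbitrary finite groups has not been known. We determine it in this paper. It is not linear in general, but the exponent stays bounded as the dimension grows.

Let $f\in\cO:=\C\{x_1,\ldots,x_n\}$ vanish at the origin and have an isolated critical point there. Its {\it Milnor number} is
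$$\mu:=\dim_\C \cO/(\partial_1f,\ldots,\partial_nf),$$
and its {\it multiplicity} $m$ is the smallest degree of a monomial of $f$. A {\it symmetry} of $f$ is a holomorphic change of coordinates $g$ at the origin with $f\circ g=f$. We also consider {\it automorphisms} of the germ $X=\{f=0\}$, meaning automorphisms of the $\C$-algebra $\cO_X=\cO/(f)$. See \cite{Wall,Muller} for the structure theory of these groups. We always assume $m\geq3$, since a function such as $x_1x_2+h(x_3,\ldots,x_n)$ has symmetries of every order.

Section~\ref{functions} treats symmetries of functions. We show that a finite group $G$ of symmetries of $f$ satisfies
$$|G|\leq C_n\,\mu^{2}$$
for an explicit constant $C_n$, and we find the best exponent for each pair $(n,m)$ (Theorem~\ref{right}). We also deduce a bound that depends on $\mu$ alone (Corollary~\ref{dimfree}). The main idea is to use several systems of weights for $f$ at once. They are chosen together as a vertex of a polytope, so that their leading monomials control the group while each of them bounds $\mu$ from below.

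Section~\ref{germs} solves the same problem for automorphisms of $X$. Unless $X$ is quasihomogeneous, a finite group of automorphisms has order at most $C_n'\,\mu^3$, and we again find the best exponent for each $(n,m)$ (Theorem~\ref{contact}). Neither theorem assumes that $f$ is nondegenerate with respect to its Newton polyhedron. All the exponents are optimal, but we do not determine the optimal constants.

\subsection{Background on Isolated Singularities}\label{background}

We work over $\C$ and refer to \cite[Section I.2]{GLS} for the following standard facts. The numbers $\mu$ and $m$ depend only on the algebra $\cO_X$. By finite determinacy, a change of coordinates carries $f$ to its Taylor polynomial of degree $\mu+1$. The germ $X$ is {\it quasihomogeneous} if it can be defined by a weighted homogeneous polynomial with positive weights. In that case, any equation $f$ of $X$ belongs to the ideal $(\partial_1f,\ldots,\partial_nf)$.

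By Jordan's theorem, there is a constant $J_n$ such that each finite subgroup of $\mathrm{GL}_n(\C)$ has a normal abelian subgroup of index at most $J_n$. Collins \cite{Collins} proved that one may take $J_n=(n+1)!$ for $n\geq71$.

The {\it support} $S\subset\Z_{\geq0}^n$ of $f$ is the set of exponents of its monomials. We write $\one=(1,\ldots,1)$ and let $e_1,\ldots,e_n$ be the standard basis of $\Z^n$. For a finite group $A$ of diagonal matrices, let $\Lambda_A\subset\Z^n$ be the lattice of exponents of $A$-invariant Laurent monomials. It is the kernel of the surjection from $\Z^n$ to the character group of $A$, so
\begin{equation}\label{index}
[\Z^n:\Lambda_A]=|A|.
\end{equation}

\begin{lemma}\label{reduction}
Let $G$ be a finite group of symmetries of $f$, or of automorphisms of $X$. Then $G$ has an abelian subgroup $A$ of index at most $J_n$ with the following property. After replacing $f$ by a polynomial of degree at most $\mu+1$ defining an isomorphic germ, $A$ acts faithfully by diagonal matrices, and:
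\begin{enumerate}
\item in the case of symmetries, $S\subset\Lambda_A$;
\item in the case of automorphisms, $A$ multiplies $f$ by a character, so $\alpha-\beta\in\Lambda_A$ for all $\alpha,\beta\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fm$ be the maximal ideal of $\cO$ in the first case and of $\cO_X$ in the second. Averaging gives a $G$-stable complement $V$ to $\fm^2$ in $\fm$. It has dimension $n$, and $G$ acts faithfully on it because $V$ generates $\fm$. Take $A$ from Jordan's theorem, and use a basis of $A$-eigenvectors in $V$, lifted to $\cO$ in the second case, as coordinates.

In the first case, $f$ is now invariant under a diagonal action. In the second, the map $\cO\to\cO_X$ is equivariant for the diagonal action, so $A$ preserves the ideal $(f)$. It acts on the line $(f)/(x_1f,\ldots,x_nf)$ by a character $\chi$. We replace $f$ by $|A|^{-1}\sum_{a\in A}\chi(a)^{-1}(a\cdot f)$, which generates the same ideal and transforms by $\chi$. Finally, truncating $f$ in degree $\mu+1$ commutes with the diagonal action and does not change the isomorphism class of the germ.
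\end{proof}

From now on $f$ is a polynomial, so $S$ is finite. Some partial derivative of $f$ is not identically zero on the $x_i$-axis, because the critical point is isolated. Since $m\geq3$, this gives the familiar condition (compare \cite[Proposition 1.2]{Esser}):
\begin{equation}\label{axis}
\text{for each $i$, there are $a\geq2$ and $j$, possibly equal to $i$, with } ae_i+e_j\in S.
\end{equation}

\begin{definition}
A vector $w\in\R^n$ is {\it admissible} if $w_i\geq0$ for all $i$ and $w\cdot\alpha\geq1$ for all $\alpha\in S$. An exponent $\alpha\in S$ is {\it tight} for $w$ if $w\cdot\alpha=1$.
\end{definition}

For example, $\one/k$ is admissible whenever $0<k\leq m$. The inequality in the next lemma is the weighted form of B\'ezout's inequality; see for instance \cite{FT}. We include its short proof.

\begin{lemma}\label{bezout}
Let $w$ be admissible with $w_i<1$ for all $i$. Then $w_i>0$ for all $i$, and
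$$\frac{1}{w_1\cdots w_n}\leq\frac{\mu}{(1-w_1)\cdots(1-w_n)}.$$
\end{lemma}

\begin{proof}
If $w_i=0$, then the exponent in \eqref{axis} has weight $w_j<1$, which contradicts admissibility.

Increasing the coordinates of $w$ preserves admissibility. By continuity, we may therefore assume that $w_i=a_i/d$ for positive integers $a_i<d$. Substitute $x_i=y_i^{a_i}$ in the partial derivatives of $f$. The ring $\C\{y_1,\ldots,y_n\}$ is free of rank $a_1\cdots a_n$ over $\cO$, so the resulting functions generate an ideal of colength $\mu a_1\cdots a_n$. The $i$th function vanishes to order at least $d-a_i$. An intersection multiplicity is at least the product of the orders of vanishing \cite[Corollary 12.4]{Fulton}, so $\mu a_1\cdots a_n\geq\prod_i(d-a_i)$.
\end{proof}

We'll estimate determinants as follows. If a square matrix $B$ has rows $b_1,\ldots,b_r\in\R_{\geq0}^r$, and $z\in\R_{>0}^r$, then
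\begin{equation}\label{hadamard}
|\det B|\leq\frac{(z\cdot b_1)\cdots(z\cdot b_r)}{z_1\cdots z_r}.
\end{equation}
To see this, multiply the $i$th column by $z_i$, and note that the determinant of a nonnegative matrix is bounded in absolute value by the product of its row sums.

The Milnor numbers in our examples come from Kouchnirenko's formula \cite{Kouchnirenko}. Suppose that $f$ contains a power of each variable and that the exponents on each compact face of its Newton polyhedron are linearly independent. Then $f$ is nondegenerate, and
\begin{equation}\label{kouch}
\mu=\sum_{I\subset\{1,\ldots,n\}}(-1)^{n-|I|}\,|I|!\,V_I,
\end{equation}
where $V_I$ is the volume under the Newton diagram in $\R^I$ and $V_\emptyset=1$. Adding the $m$th power of a new variable to $f$ multiplies $\mu$ by $m-1$.

\section{Bounds on Symmetry Groups of Functions}\label{functions}

We begin with groups that fix $f$. The answer changes when the multiplicity exceeds the number of variables.

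\begin{theorem}\label{right}
Let $f\in\C\{x_1,\ldots,x_n\}$ have an isolated critical point of multiplicity $m\geq3$ and Milnor number $\mu$. Then every finite group $G$ of symmetries of $f$ satisfies
$$|G|\leq2^nJ_n\,\mu^{e},\qquad\text{where}\qquad
e=\begin{cases}\dfrac{m-1}{m-2}&\text{if }m\leq n,\\[2mm] 1&\text{if }m>n.\end{cases}$$
For each pair $(n,m)$, no bound with a smaller exponent holds, whatever the constant.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Suppose that $f$ defines a well-formed quasismooth hypersurface of degree $d$ in $\mathbb{P}(a_1,\ldots,a_n)$. Esser \cite[Section 3]{Esser} bounds the group of graded symmetries of $f$ by a dimensional constant times $d^n/(a_1\cdots a_n)$, extending the result of \cite{HS} for forms. This is linear in $\mu=\prod_i(d/a_i-1)$. Earlier bounds for forms are discussed in \cite{OS}.
\item The reduction to diagonal groups by Jordan's theorem, followed by a determinant estimate for a matrix of exponents, is the method of \cite[Section 3]{Esser}. That argument uses the exponents \eqref{axis}, which are not enough for a general germ. For $x_1x_2x_3+x_1^p+x_2^p+x_3^p$ with $p>3$, their determinant is $p^3$, whereas $\mu=3p-1$. Lemma~\ref{vertex} supplies a different choice of exponents.
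\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{right}]
Optimality is shown in Example~\ref{rightsharp}. For the bound, take $A$ as in Lemma~\ref{reduction}(1). We must show that $|A|\leq2^n\mu^e$. Step 1 selects the weights and exponents, Step 2 treats the case $m\leq n$, and Step 3 treats the case $m>n$.

\medskip
\noindent{\bf Step 1}: We state the selection with two parameters, since we'll use it again in Section~\ref{germs}.

\begin{lemma}\label{vertex}
Let $q$ and $k$ be integers with $2\leq q<k\leq m$, and put $N=(q-1)n$. There are admissible vectors $w^1,\ldots,w^q$ with positive coordinates and
\begin{equation}\label{sum}
w^1+\cdots+w^q=\frac qk\,\one,
\end{equation}
together with indices $j_1,\ldots,j_N$ and exponents $\alpha_1,\ldots,\alpha_N\in S$, such that:
\begin{enumerate}
\item $\alpha_l$ is tight for $w^{j_l}$ for each $l$;
\item the $N$ linear forms $(v^1,\ldots,v^q)\mapsto\alpha_l\cdot v^{j_l}$ are linearly independent on the space
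$$K=\{(v^1,\ldots,v^q)\in(\R^n)^q: v^1+\cdots+v^q=0\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the set of $q$-tuples of admissible vectors satisfying \eqref{sum}. It is a compact polyhedron in a translate of $K$. It is nonempty, since we may take every $w^j$ equal to $\one/k$. At any point of $P$, all coordinates are at most $q/k<1$, so they are positive by Lemma~\ref{bezout}.

Choose a vertex of $P$. As $\dim K=N$, there are $N$ defining inequalities that are equalities at this vertex and whose linear parts are independent on $K$. By positivity, none of them is of the form $w^j_i\geq0$. Hence they all have the form $w^{j_l}\cdot\alpha_l\geq1$.
\end{proof}

\noindent{\bf Step 2}: Apply the lemma with $q=m-1$ and $k=m$. Form a square matrix $B$ of size $qn$, with its columns divided into $q$ blocks of length $n$. For $l\leq N$, the $l$th row has $\alpha_l$ in block $j_l$ and zeros elsewhere. The last $n$ rows are $(e_i,\ldots,e_i)$ for $i=1,\ldots,n$. These last rows cut out $K$, so $B$ is invertible by Lemma~\ref{vertex}(2).

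To bound $|\det B|$ from below, subtract the last block of columns from each of the others. The last $n$ rows become $(0,\ldots,0,e_i)$, so $\det B$ equals the determinant of the upper left $N\times N$ submatrix. Each row of that submatrix either has $\alpha_l$ in one block and zeros elsewhere, or equals $(-\alpha_l,\ldots,-\alpha_l)$. The rows therefore span a sublattice of finite index in $\Lambda_A^{\oplus(q-1)}$, and \eqref{index} gives
$$|A|^{q-1}\leq|\det B|.$$

To bound it from above, apply \eqref{hadamard} to the original matrix $B$ with $z=(w^1,\ldots,w^q)$. Each of the first $N$ rows has scalar product $1$ with $z$, and each of the others has scalar product $q/m$. Using Lemma~\ref{bezout} for every $w^j$, we obtain
$$|\det B|\leq\frac{(q/m)^n}{\prod_{i,j}w^j_i}\leq\frac{(q/m)^n\,\mu^q}{\prod_{i,j}(1-w^j_i)}.$$
For fixed $i$, we have $\prod_j(1-w_i^j)\geq1-\sum_jw_i^j=1/m$. Combining these estimates yields
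\begin{equation}\label{abelian}
|A|^{m-2}\leq(m-1)^n\mu^{m-1}.
\end{equation}
Since $m-1\leq2^{m-2}$, it follows that $|A|\leq2^n\mu^{(m-1)/(m-2)}$.

\medskip
\noindent{\bf Step 3}: When $m>n$, one system of weights suffices. The admissible vectors form a nonempty polyhedron in $\R^n_{\geq0}$, on which the function $w_1+\cdots+w_n$ attains its minimum at a vertex $w$. Comparison with $\one/m$ shows that $\sum_iw_i\leq n/m<1$. Thus $w$ has positive coordinates by Lemma~\ref{bezout}. Because $w$ is a vertex, there are $n$ linearly independent exponents tight for $w$. They lie in $\Lambda_A$, so \eqref{index}, \eqref{hadamard}, and Lemma~\ref{bezout} give
$$|A|\leq\frac1{w_1\cdots w_n}\leq\frac{\mu}{1-\sum_iw_i}\leq\frac{m}{m-n}\,\mu\leq(n+1)\mu\leq2^n\mu.\qedhere$$
\end{proof}

\begin{example}[Optimality]\label{rightsharp}
Suppose that $3\leq m\leq n$. For $p>m$, let
$$f=x_1x_2\cdots x_m+x_1^p+\cdots+x_m^p+x_{m+1}^m+\cdots+x_n^m.$$
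Apply \eqref{kouch} to the part of $f$ in the first $m$ variables. Then $|I|!\,V_I=p^{|I|}$ for every proper subset $I$. The full diagram has $m$ facets, each with determinant $p^{m-1}$ up to sign. Hence
$$\mu=(m-1)^{n-m}\left((p-1)^m-p^m+mp^{m-1}\right),$$
which is a polynomial of degree $m-2$ in $p$. Multiplying $x_1,\ldots,x_m$ by $p$th roots of unity with product $1$ preserves $f$. These symmetries form a group of order $p^{m-1}$, so the exponent $(m-1)/(m-2)$ cannot be lowered.

If $m>n\geq2$, take $f=x_1^m+x_2^p+\cdots+x_n^p$ with $p\geq m$. It has $\mu=(m-1)(p-1)^{n-1}$ and a diagonal symmetry group of order $mp^{n-1}$, so the exponent $1$ cannot be lowered. When $n=1$, the multiplicity determines the germ $x_1^m$, which has $\mu+1$ symmetries; in this case, the optimality statement is understood with $m$ allowed to vary.
\end{example}

The Milnor number also bounds the number of variables, so we can remove $n$ from the estimate.

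\begin{corollary}\label{dimfree}
There is an absolute constant $c$ such that, in the setting of Theorem~\ref{right},
$$|G|\leq c\,\mu^{3+\log_2\log_2\mu}.$$
For infinitely many values of $\mu$, there are examples with $|G|\geq\mu^{\log_2\log_2\mu}$.
\end{corollary}

\begin{proof}
Lemma~\ref{bezout} with $w=\one/3$ gives $2^n\leq\mu$. Hence $n^n\leq\mu^{\log_2\log_2\mu}$. Collins' theorem gives $J_n\leq cn^n$ for an absolute constant $c$, and the bound follows since $e\leq2$. The function $x_1^3+\cdots+x_n^3$ has $\mu=2^n$ and a symmetry group of order $3^nn!\geq n^n$.
\end{proof}

Chulkov \cite{Chulkov} showed that a symmetry of prime order $p$ satisfies $p\leq\mu+1$. No linear bound holds for symmetries of composite order.

\begin{example}[Cyclic Groups]\label{cyclic}
Let $a,b,c\geq2$ be pairwise relatively prime, and let $f=xyz+x^{ab}+y^{bc}+z^{ca}$. Then $\mu=ab+bc+ca-1$. Writing $\zeta_r$ for a primitive $r$th root of unity, the diagonal symmetries
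$$(\zeta_a,1,\zeta_a^{-1}),\qquad(\zeta_b,\zeta_b^{-1},1),\qquad(1,\zeta_c,\zeta_c^{-1})$$
generate a cyclic group of order $abc$. If $a,b,c$ are consecutive and $a$ is odd, this order is asymptotic to $(\mu/3)^{3/2}$ as $a$ grows.
\end{example}

\begin{question}
Is the order of a finite cyclic group of symmetries at most $C_n\mu^{3/2}$ for some constant $C_n$?
\end{question}

\section{Automorphisms of Hypersurface Germs}\label{germs}

An automorphism of $X$ need only preserve $f$ up to a unit, so we should expect larger groups. A quasihomogeneous germ carries a faithful action of $\C^*$ and has automorphisms of every order. For all other germs, which necessarily have $n\geq2$, we prove the following bound.

\begin{theorem}\label{contact}
Let $X\subset(\C^n,0)$ be an isolated hypersurface singularity of multiplicity $m\geq3$ and Milnor number $\mu$ that is not quasihomogeneous. Then every finite group $G$ of automorphisms of $X$ satisfies
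$$|G|\leq(n+1)16^nJ_n\,\mu^{e'},\qquad\text{where}\qquad
e'=\begin{cases}1&\text{if $m=3$ and $n=2$},\\3&\text{if $m=3$ and $n\geq3$},\\2&\text{if $m\geq4$}.\end{cases}$$
For each pair $(n,m)$, no bound with a smaller exponent holds, whatever the constant.
\end{theorem}

Only differences of exponents now lie in $\Lambda_A$, so we need $n+1$ affinely independent exponents. We first check that they exist.

\begin{lemma}\label{span}
If $X$ is not quasihomogeneous, then $S$ is not contained in an affine hyperplane.
\end{lemma}

\begin{proof}
Suppose that $u\cdot\alpha=c$ for all $\alpha\in S$, where $u\neq0$. We may take $u$ rational and $c\in\{0,1\}$. By \eqref{axis}, for each $i$ there are $j$ and $a\geq2$ with $u_j=c-au_i$. If $c=0$, we get a contradiction by choosing $i$ with $|u_i|$ maximal.

So $c=1$. Choose $i$ with $u_i$ minimal, and suppose that $u_i\leq0$. Then $u_j\geq1-2u_i>0$ for some $j$. Applying \eqref{axis} again, we find $l$ with $u_l\leq1-2u_j\leq4u_i-1<u_i$, a contradiction. Thus all the $u_i$ are positive, and $f$ is weighted homogeneous.
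\end{proof}

\begin{proof}[Proof of Theorem~\ref{contact}]
Optimality is shown in Examples~\ref{contactsharp} and \ref{triple}. Take $A$ and $f$ as in Lemma~\ref{reduction}(2). We must prove that $|A|\leq(n+1)16^n\mu^{e'}$. Step 1 gives a general estimate, and the remaining steps treat the three values of $e'$.

\medskip
\noindent{\bf Step 1}: Apply Lemma~\ref{vertex} with $q=2$ and $k=\min\{m,4\}$. We obtain admissible vectors $w,w'$ with positive coordinates and $w+w'=(2/k)\one$. We also obtain linearly independent exponents $\alpha_1,\ldots,\alpha_n\in S$, each of which is tight for $w$ or for $w'$. Let
$$H=\{\alpha\in\R^n:u\cdot\alpha=1\}$$
be the affine hyperplane through these exponents. The vector $u$ need not be admissible, or even positive. By Lemma~\ref{span}, the set $S\setminus H$ is nonempty.

Suppose that $\gamma\in S\setminus H$, and that $z\in\R^n_{>0}$ satisfies $z\cdot\alpha_l\leq1$ for all $l$. We claim that
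\begin{equation}\label{affine}
|A|\leq\frac{(n+1)\max\{1,z\cdot\gamma\}}{z_1\cdots z_n}.
\end{equation}
Indeed, the vectors $\alpha_l-\gamma$ are linearly independent and lie in $\Lambda_A$, so the absolute value of their determinant is at least $|A|$. By multilinearity, this determinant is a signed sum of the $n+1$ determinants formed from $n$ of the vectors $\alpha_1,\ldots,\alpha_n,\gamma$. Applying \eqref{hadamard} to each of them proves \eqref{affine}. Note also that if every $z_i\leq1$, then $z\cdot\gamma\leq\deg f\leq2\mu$.

\medskip
\noindent{\bf Step 2}: Suppose that $m=3$ and $n\geq3$. Put $z_i=\min\{w_i,w_i'\}$, so that $z_i\geq w_iw_i'$. The coordinates of $w$ and $w'$ are at most $2/3$, so Lemma~\ref{bezout} gives $1/(z_1\cdots z_n)\leq9^n\mu^2$. Using any $\gamma\in S\setminus H$ in \eqref{affine}, we conclude that
$$|A|\leq2(n+1)9^n\mu^3\leq(n+1)16^n\mu^3.$$

\medskip
\noindent{\bf Step 3}: Suppose that $m\geq4$. Now $w+w'=\one/2$, which leaves room to move one of the two vectors until a new exponent becomes tight. We claim that there are $v\in\{w,w'\}$ and a line segment $\sigma$ starting at $v$ with the following properties:
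\begin{enumerate}
\item[(a)] each point of $\sigma$ has the form $\lambda v+(1-\lambda)u$ with $\lambda\geq0$;
\item[(b)] each point of $\sigma$ has all coordinates at most $7/8$;
\item[(c)] the other endpoint of $\sigma$ either equals $u$ or has a zero coordinate.
\end{enumerate}
To construct it, set $U=\max_iu_i$ and $L=\max\{0,-\min_iu_i\}$.

First suppose that $U\leq\frac78+\frac32L$. Choose $i$ with $u_i$ minimal, and choose $v\in\{w,w'\}$ with $v_i\leq1/4$. Let $\sigma$ consist of the points
$$(1-t)v+tu,\qquad0\leq t\leq\frac{v_i}{v_i+L}.$$
Here $t\leq1/(1+4L)\leq1$, so (a) holds. Every coordinate is at most
$$\tfrac12+t\left(U-\tfrac12\right)\leq\tfrac12+\tfrac38t(1+4L)\leq\tfrac78.$$
The endpoint is $u$ if $L=0$, and its $i$th coordinate is zero if $L>0$.

Now suppose that $U>\frac78+\frac32L$. Choose $i$ with $u_i=U$, and again choose $v$ with $v_i\leq1/4$. Let $\sigma$ consist of the points
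$$(1+t)v-tu,\qquad0\leq t\leq\frac{v_i}{U-v_i}.$$
Then (a) holds, and the endpoint has $i$th coordinate zero. We have $t\leq1/(4U-1)<1/(\frac52+6L)$, so every coordinate is at most $\frac12+t(\frac12+L)\leq\frac12+\frac15<\frac78$. This proves the claim.

If every point of $\sigma$ is admissible, then its endpoint has positive coordinates by (b) and Lemma~\ref{bezout}. By (c), that endpoint is $u$, and hence $1/(u_1\cdots u_n)\leq8^n\mu$. Taking $z=u$ and any $\gamma\in S\setminus H$ in \eqref{affine} gives $|A|\leq2(n+1)8^n\mu^2$, which suffices.

Otherwise, the admissible points form a proper closed subsegment of $\sigma$ starting at $v$. Let $\hat v$ be its last point. The coordinates of $\hat v$ are positive by Lemma~\ref{bezout}. Therefore some $\gamma\in S$ is tight for $\hat v$ and has weight less than $1$ at the points of $\sigma$ beyond $\hat v$. On the other hand, for $\alpha\in S\cap H$ and $\lambda\geq0$, we have
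$$\big(\lambda v+(1-\lambda)u\big)\cdot\alpha-1=\lambda(v\cdot\alpha-1)\geq0.$$
By (a), this shows that $\gamma\notin H$. It also shows that each $\alpha_l$ that is tight for $v$ remains tight for $\hat v$.

Let $v'=\one/2-v$ be the vector that we did not move, and put $z_i=\min\{\hat v_i,v'_i\}\geq\hat v_iv_i'$. Then $z\cdot\gamma\leq1$ and $z\cdot\alpha_l\leq1$ for all $l$. Lemma~\ref{bezout} gives $1/(z_1\cdots z_n)\leq(8^n\mu)(2^n\mu)$, so \eqref{affine} yields $|A|\leq(n+1)16^n\mu^2$.

\medskip
\noindent{\bf Step 4}: Finally, suppose that $n=2$ and $m=3$. If the cubic part of $f$ has two nonproportional linear factors, then $X$ is a singularity of type $D_\mu$ \cite[Section I.2.4]{GLS}, which is quasihomogeneous. So the cubic part is the cube of a linear form. That form is an eigenvector for $A$, and we may take it to be the coordinate $x_1$.

By Weierstrass preparation, $f$ is a unit times a Weierstrass polynomial of degree $3$ in $x_1$. This polynomial is unique, so $A$ multiplies it by a character. Replace $f$ by its truncation in degree $\mu+1$. Then $S$ lies in the rectangle $[0,3]\times[0,\mu+1]$, and it contains three noncollinear points by Lemma~\ref{span}. Their differences span a sublattice of $\Lambda_A$ whose index in $\Z^2$ is twice the area of the triangle they form. Thus $|A|\leq3(\mu+1)\leq6\mu$.
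\end{proof}

We finish with examples realizing each exponent in the theorem.

\begin{example}[Optimality, revisited]\label{contactsharp}
If $m=3\leq n$, put $r=3$ and $x^\gamma=x_1x_2x_3$. If $m\geq4$, put $r=2$ and $x^\gamma=x_1^2x_2^{m-2}$. For $p>m$, let
$$g=x^\gamma+x_1^p+\cdots+x_r^p,\qquad f=g+x_{r+1}^m+\cdots+x_n^m.$$
By \eqref{kouch}, the Milnor number of $g$ is $3p-1$ in the first case and $(m-2)p+1$ in the second. So $\mu(f)$ is linear in $p$. The diagonal matrices that multiply all monomials of $f$ by a common scalar act faithfully on $X$. Computing the determinant of the vectors $pe_i-\gamma$ for $i\leq r$ and $me_i-\gamma$ for $i>r$, we find that they form a group of order
$$m^{n-r}p^{r-1}(p-m).$$
This grows like $\mu^r=\mu^{e'}$.

It remains to check that $X$ is not quasihomogeneous. If it were, then $f$ would lie in the ideal of its partial derivatives. Setting $x_{r+1}=\cdots=x_n=0$ would give an equation $g=\sum_{i\leq r}\xi_i\,\partial_ig$. Its terms of degree $m-1$ show that $\xi_i(0)=0$ for all $i$. Let $c_i$ be the coefficient of $x_i$ in $\xi_i$. The monomial $x^\gamma$ and its first derivatives vanish on every coordinate axis, so restriction to the $x_i$-axis gives $c_i=1/p$. Comparing coefficients of $x^\gamma$ now gives $1=\sum_ic_i\gamma_i=m/p$, a contradiction.
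\end{example}

\begin{example}[Triple Points of Curves]\label{triple}
For $p\geq7$, the function $f=x^3+x^2y^2+y^p$ defines the curve singularity $J_{2,p-6}$. It is stably equivalent to the hyperbolic singularity $T_{2,3,p}$ and is not quasihomogeneous \cite[Section 15]{AGV}. Formula \eqref{kouch} gives $\mu=p+4$. The maps $(x,y)\mapsto(\zeta^2x,\zeta y)$ with $\zeta^{p-6}=1$ multiply $f$ by $\zeta^6$, and they form a group of $\mu-10$ automorphisms of the curve.
\end{example}

\end{document}
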